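\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\title{A fast and backward stable QR factorization of Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The QR factorization of an $m\times n$ Toeplitz matrix can be computed in $\cO(mn)$ operations, but none of the fast algorithms proposed since the early 1980s has, to our knowledge, been proved backward stable. The best guarantee is that the triangular factor is as good as a Cholesky factor of $A^TA$. In this paper we give an $\cO(mn)$ algorithm that is backward stable in working precision for every Toeplitz matrix, whatever its rank or condition number. We augment $A$ by a zero block, as in the error analysis of Lanczos bidiagonalization, and replace the Householder matrices of that analysis by sweeps of plane rotations. Each new sweep is obtained from earlier ones by two inner iterations of length $m$, whose errors are shown to accumulate without amplification. The algorithm returns $Q$ as a product of rotations, and an explicit numerically orthonormal $Q$ can be formed at the same order of cost. The results extend to matrices of displacement rank $d$ with $\cO(dmn)$ operations.
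\end{abstract}

\section{Introduction}\label{sec1}
The QR factorization is the standard tool for least squares problems and for orthogonalizing a sequence of vectors. For a dense $A\in\R^{m\times n}$ with $m\ge n$, the Householder and Givens methods need $\cO(mn^2)$ operations and are backward stable \cite{Higham}. That is, the computed factors satisfy
\begin{equation}\label{goal}
A+E=QR,\qquad Q^TQ=I_n,\qquad \|E\|\le p(m,n)\,\bu\|A\|,\qquad \|\widehat Q-Q\|\le p(m,n)\,\bu,
\end{equation}
where $\widehat Q$ and $R$ are the computed matrices, $\bu$ is the unit roundoff and $p$ is a polynomial of low degree. In linear prediction, system identification and deconvolution the matrix is Toeplitz, and it is natural to ask for \eqref{goal} at a cost of $\cO(mn)$ operations.

We study this question for a somewhat larger class. Let $Z$ be the down-shift matrix of order $m$, and suppose that the columns of $A$ are given by
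\begin{equation}\label{disp}
a_j=Za_{j-1}+h_je_1+Fc_j,\qquad j=1,\dots,n,\qquad a_0=0,
\end{equation}
where $F=(f_1,\dots,f_d)\in\R^{m\times d}$ has a zero first row, $c_j=(c_{1j},\dots,c_{dj})^T$ and $1\le d\le n$. Thus $(h_1,\dots,h_n)$ is the first row of $A$. Every matrix for which $A-ZAZ_n^T$ has rank at most $d$, with $Z_n$ the shift of order $n$, has this form. We measure the data by
\begin{equation}\label{mu}
\mu=\max\Big\{\|A\|,\ \max_j\sum_{k=1}^d|c_{kj}|\,\|f_k\|\Big\}.
\end{equation}
For a Toeplitz matrix we take $d=1$, $f_1=a_1-h_1e_1$, $c_1=1$ and $c_j=0$ for $j>1$, so that $\mu=\|A\|$. A Hankel matrix becomes Toeplitz when its rows are reversed. Two Toeplitz matrices placed side by side or on top of each other, as in Sylvester matrices and Tikhonov regularization, have the form \eqref{disp} with $d=3$ and $\mu\le2\|A\|$.

The first $\cO(mn)$ algorithm for the Toeplitz case is due to Sweet \cite{Sweet}, and Luk and Qiao \cite{LukQiao} showed that it is unstable. Other algorithms were given by Bojanczyk, Brent and de Hoog \cite{BBH86}, Chun, Kailath and Lev-Ari \cite{Chun}, Cybenko \cite{Cybenko} and Nagy \cite{Nagy}. The main positive result is weak stability: suitable implementations give
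\begin{equation}\label{weak}
\|R^TR-A^TA\|\le p(m,n)\,\bu\|A\|^2;
\end{equation}
see \cite{BBH95,SVD97}, and \cite{ParkElden} for further analysis and refinements. This yields a backward error only of order $\kappa(A)\bu\|A\|$. It says nothing about singular values below $\bu^{1/2}\|A\|$, or about the orthogonality of the computed $Q$. Stewart's generalized isometric Arnoldi algorithm \cite{Stewart07} improves the orthogonality in experiments. For prewindowed data, where $h_2=\dots=h_n=0$, there are lattice filters built from rotations \cite{Proudler,DesReg}. Their stability is usually expressed as backward consistency, which means that the computed state is reachable in exact arithmetic \cite{Regalia}.

There are also fast stable solvers that avoid the QR factorization of $A$. They use a three-factor decomposition of a square matrix \cite{CS98}, or pass to a Cauchy-like matrix \cite{Gu,Xi}. Recent matrix-free QR methods \cite{BMM} use the Toeplitz structure only through fast products with $A$. The lack of a stable fast QR factorization is pointed out in \cite[\S1]{BBH95} and in Brent's survey \cite[\S6]{Brent}. Brent attributes both the speed and the instability of the existing algorithms to the fact that they do not form $Q$ as a product of elementary orthogonal matrices. As far as we know, the problem has remained open.

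Our starting point is Li's analysis of joint bidiagonalization with inaccurate inner iterations \cite[\S4.1]{Li}. It builds on work of Barlow \cite{Barlow} and on an observation of Sheffield developed in \cite{BP92,Paige09}. Li puts a zero block on top of the matrix and forms exactly orthogonal Householder matrices from the computed vectors. He checks one column at a time that their product reproduces the computed bidiagonal matrix, and then removes the zero block. The resulting backward error depends on the errors of the inner iterations, and not on how much orthogonality the vectors have lost. We use the same three steps, but we let the algorithm itself work with the orthogonal factors of the augmented problem. Our results are the following.
\begin{itemize}
\item We propose the joint sweep QR (JSQR) process, which costs $\cO(dmn)$ operations. Apart from applying the small generator, it only computes and applies plane rotations. It involves no downdating and cannot break down.
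\item We prove that the computed $R$ is the exact triangular factor of $A+E$ with $\|E\|_F=\cO(dmn^{5/2}\bu\mu)$. Nothing is assumed about the rank or the conditioning of $A$.
\item We show that the process delivers the corresponding orthonormal $Q$ as a product of rotations. In $\cO(dmn)$ further operations it gives an explicit $\widehat Q$ with $\|\widehat Q-Q\|_F=\cO(dm^{5/2}n\bu)$.
\end{itemize}
For Toeplitz and Hankel matrices this proves \eqref{goal} at a cost of $\cO(mn)$ operations, in the standard model of floating point arithmetic and without extra precision.

The local operation that we use is the turnover of core-chasing eigenvalue algorithms \cite{Core}. One of our two inner iterations is closely related to the lattice recursion of \cite{DesReg}, and the nested subspaces behind the process are of the kind used in \cite{Cybenko,Stewart07}. What is new is the coupling of two inner iterations through a common sweep, which handles an arbitrary first row, and the error analysis.

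Section~\ref{sec2} recalls the zero augmentation and introduces sweeps. Section~\ref{sec3} describes the inner iterations and the JSQR process, whose error analysis is carried out in Section~\ref{sec4}. The orthonormal factor and least squares problems are treated in Section~\ref{sec5}. Section~\ref{sec6} works through a small example, and Section~\ref{sec7} concludes.

We write $\|\cdot\|$ for the 2-norm, $e_j$ for a coordinate vector, $(x;y)$ for stacked vectors and $\oplus$ for the direct sum. The rotation $J_{pq}(\theta)$ replaces the entries $(x_p,x_q)$ of a vector by $(x_p\cos\theta+x_q\sin\theta,\,-x_p\sin\theta+x_q\cos\theta)$. In error bounds, $\cO(\cdot)$ hides only an absolute constant, and $\gamma$ denotes a sufficiently small absolute constant. No higher order terms are dropped.

\section{Zero augmentation and sweeps of rotations}\label{sec2}
We assume the standard model of floating point arithmetic, without overflow or underflow. An angle $\theta$ is stored as a normalized pair of numbers within $\cO(\bu)$ of $(\cos\theta,\sin\theta)$. By definition, $\theta$ is the exact argument of the stored pair, so \emph{every rotation in our formulas is exactly orthogonal}. The angles $0$ and $\pi/2$ are stored exactly.

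We use the following standard fact \cite[\S19.6]{Higham}. If $\ell\bu\le\gamma$ and $\ell$ stored rotations are applied to a vector $v$, then the computed result differs from the exact one by $\cO(\ell\bu)\|v\|$. This includes rotations that are computed to annihilate an entry, which is then set to zero.

The first lemma removes a zero block from a perturbed factorization. It is due to Bj\"orck and Paige \cite{BP92}; see also \cite[Theorem 4.1]{Paige09}.

\begin{lemma}\label{lemBP}
Let $m\ge n$, $S\in\R^{n\times n}$ and $Q\in\R^{m\times n}$. Suppose that $S^TS+Q^TQ=I_n$, $E_1=SR$ and $A+E_2=QR$. Then there is a matrix $\bar Q$ with orthonormal columns such that $A+KE_1+E_2=\bar QR$ with $\|K\|\le1$.
\end{lemma}
\begin{proof}
Let $Q=\bar QH$ be a polar decomposition. Since $H^2=I-S^TS$, we have $\bar Q-Q=\bar Q(I+H)^{-1}S^TS$. Take $K=\bar Q(I+H)^{-1}S^T$.
\end{proof}

A \emph{sweep} is a vector $\alpha=(\alpha_1,\dots,\alpha_m)$ of angles. For a list $\cA=(\alpha^1,\dots,\alpha^k)$ of sweeps we define
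\begin{equation}\label{defV}
P(\cA)=P_k\cdots P_1,\qquad P_p=J_{p,k+m}(\alpha^p_m)\cdots J_{p,k+1}(\alpha^p_1),\qquad
V(\cA)=P(\cA)\begin{pmatrix}0_{k\times m}\\ I_m\end{pmatrix}.
\end{equation}
The matrix $P(\cA)$ is orthogonal of order $k+m$, so $V(\cA)$ is an isometry. If $V(\cA)y=(x;y')$, we call $x\in\R^k$ the \emph{coordinates} and $y'\in\R^m$ the \emph{residual} of $y$. Each sweep acts on the residual left by its predecessors, that is,
\begin{equation}\label{concat}
V(\cA,\cB)=\big(I_k\oplus V(\cB)\big)V(\cA).
\end{equation}
Rotations in disjoint planes commute, so $P(\cA)$ can also be ordered by rows:
\begin{equation}\label{rows}
P(\cA)=X_m\cdots X_1,\qquad X_t=J_{k,k+t}(\alpha^k_t)\cdots J_{1,k+t}(\alpha^1_t).
\end{equation}

Sweeps are a triangular form of the Householder matrices in \cite{Li}. For a unit vector $v$, the Householder matrix with vector $(-1;v)$ maps $(0;y)$ to $(v^Ty;(I-vv^T)y)$. A sweep with $V(\alpha)v=(1;0)$ maps $y$ to $(v^Ty;Dy)$, where $D^TD=I-vv^T$ and $D$ is lower triangular. This triangular form is compatible with the shift. Let $Z\alpha=(0,\alpha_1,\dots,\alpha_{m-1})$ and $Z\cA=(Z\alpha^1,\dots,Z\alpha^k)$, and put
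\begin{equation}\label{defB}
B(\cA)=(I_k,\ 0)\,J_{1,k+1}(\alpha^1_m)^T\cdots J_{k,k+1}(\alpha^k_m)^T\in\R^{k\times(k+1)}.
\end{equation}

\begin{lemma}\label{lemV}
The following statements hold.
\begin{enumerate}
\item[(a)] Let $\cB$ and $\cB'$ be lists of length $l$, and let $\Theta$ be an orthogonal matrix of order $l$. If $\|V(\cB)-(\Theta\oplus I)V(\cB')\|\le\delta$, then for any lists $\cA$ and $\cC$, with $\cA$ of length $k$,
\[
\|V(\cA,\cB,\cC)-(I_k\oplus\Theta\oplus I)V(\cA,\cB',\cC)\|\le\delta .
\]
\item[(b)] If $V(\cA)y=(x;y')$, then $V(Z\cA)Zy=\big(B(\cA)(x;y'_m);\ Zy'\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{concat}, the difference in (a) equals
\[
\big(I_{k+l}\oplus V(\cC)\big)\,\big(I_k\oplus[V(\cB)-(\Theta\oplus I)V(\cB')]\big)\,V(\cA)
\]
with the middle identity block replaced by zero. The two outer factors are isometries, which gives the bound.

For (b), let $x^{(t)}$ be the first $k$ entries of $X_t\cdots X_1(0;y)$, with $x^{(0)}=0$. The factor $X_t$ maps $(x^{(t-1)};y_t)$ to $(x^{(t)};y'_t)$. For $Z\cA$ and $Zy$, the first factor is the identity and meets a zero entry, and factor $t+1$ repeats the action of $X_t$. The result is $(x^{(m-1)};Zy')$. Undoing $X_m$ gives $x^{(m-1)}=B(\cA)(x;y'_m)$.
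\end{proof}

Two ingredients take care of the generator in \eqref{disp}. The sweep $\omega=(\pi/2,0,\dots,0)$ extracts the first entry of a vector:
\begin{equation}\label{omega}
V(\omega)y=(y_1;\ y-y_1e_1).
\end{equation}
The ordinary Givens QR factorization of $F$, with a $d\times d$ zero block on top, takes $\cO(d^2m)$ operations. It gives a list $\cF$ of $d$ sweeps and a triangular $Y\in\R^{d\times d}$ with
\begin{equation}\label{gen}
\|V(\cF)f_k-(Ye_k;0_m)\|=\cO(dm\bu)\|f_k\|,\qquad k=1,\dots,d.
\end{equation}

\section{Inner iterations and the joint sweep QR process}\label{sec3}
We look for sweeps $q^1,\dots,q^n$ such that $V(q^1,\dots,q^n)A$ is upper triangular. Applying the earlier sweeps to each new column would cost $\cO(mn^2)$ operations in total. We compute the sweeps from one another instead, by means of the following equation between $3\times3$ matrices:
\begin{equation}\label{local}
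J_{12}(\phi_t)\,J_{23}(\beta_t)\,J_{13}(\alpha_t)=J_{23}(\beta'_t)\,J_{13}(\alpha'_t)\,J_{12}(\phi_{t-1}),\qquad t=1,\dots,m.
\end{equation}
It can be solved in two directions.

\smallskip\noindent
\textbf{Backward chase} $(\alpha',\beta')=\textsc{Backward}(\alpha,\beta,\phi_m)$. For $t=m,\dots,1$, form the left-hand side $M$ of \eqref{local}. Choose $J_{23}(\beta'_t)^T$ and then $J_{13}(\alpha'_t)^T$ to reduce the third column of $M$ to $e_3$. What remains is $J_{12}(\phi_{t-1})$.

\smallskip\noindent
\textbf{Forward chase} $(\beta,\beta',\phi_m)=\textsc{Forward}(\alpha,\alpha')$. Put $\phi_0=0$. For $t=1,\dots,m$, form $M=J_{13}(\alpha'_t)J_{12}(\phi_{t-1})J_{13}(\alpha_t)^T$. Choose $J_{23}(\beta'_t)$ and then $J_{12}(\phi_t)^T$ to reduce the first column of $M$ to $e_1$. What remains is $J_{23}(\beta_t)$.

\smallskip
Each step is a turnover in the sense of \cite{Core} and takes $\cO(1)$ operations. The computed angles may be very sensitive to rounding errors, but we only need the following bound on the defect.

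\begin{theorem}\label{thmchase}
Either chase, carried out in floating point arithmetic, takes $\cO(m)$ operations and yields
\begin{equation}\label{chase}
\big\|V(\alpha',\beta')-\big(J_{12}(\phi_m)\oplus I_m\big)V(\alpha,\beta)\big\|\le\eta
\end{equation}
with $\eta=\cO(m\bu)$. The same bound holds for any angles that satisfy each equation \eqref{local} up to $\cO(\bu)$.
\end{theorem}
\begin{proof}
The computed $M$ is within $\cO(\bu)$ of an orthogonal matrix with determinant one. The same is true after the two eliminations, and the reduced column is then a nonnegative multiple of a coordinate vector $e_j$. This multiple is therefore $1+\cO(\bu)$. Near orthogonality of the columns shows that the other entries of row $j$ are $\cO(\bu)$. Hence the remaining $2\times2$ block is within $\cO(\bu)$ of a rotation, which is recovered to $\cO(\bu)$ by normalizing its first row. So \eqref{local} holds up to $\cO(\bu)$.

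Write $P(\alpha,\beta)=X_m\cdots X_1$ and $P(\alpha',\beta')=X'_m\cdots X'_1$ as in \eqref{rows}. Then
\[
\|J_{12}(\phi_t)X_t-X'_tJ_{12}(\phi_{t-1})\|=\cO(\bu)
\]
for each $t$. All factors are orthogonal, so a telescoping sum gives
\[
\|J_{12}(\phi_m)P(\alpha,\beta)-P(\alpha',\beta')J_{12}(\phi_0)\|=\cO(m\bu).
\]
Multiply on the right by the matrix $(0_{m\times2},\,I_m)^T$. The rotation $J_{12}(\phi_0)$ acts on the zero block and disappears.
\end{proof}

The outer iteration is given in Algorithm~\ref{alg}. We write $\cQ_i=(q^1,\dots,q^i)$. Step $i$ produces $r_i\in\R^i$, which is the upper part of column $i$ of $R$, together with the products
\begin{equation}\label{LT}
L_i=J_{i,i+1}(\varphi_1)\cdots J_{i+d-1,i+d}(\varphi_d),\qquad
T_i=J_{i+d,i+d+1}(\psi_d)\cdots J_{i+1,i+2}(\psi_1)
\end{equation}
of orders $i+d$ and $i+d+1$. The matrices $\Lambda_i$ and $\Gamma_i$ are never formed. Each is kept as a sequence of $id$ rotations.

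\begin{algorithm}[htb]
\caption{The joint sweep QR (JSQR) process}\label{alg}
\begin{algorithmic}[1]
\Require $h_1,\dots,h_n$, $F$ and $c_1,\dots,c_n$ as in \eqref{disp}
\State Compute $\cF$ and $Y$ as in \eqref{gen}
\State $(g^1,\dots,g^d)=\cF$, \ $(w^0,\dots,w^d)=(\omega,\cF)$, \ $\Lambda_0=\Gamma_0=I_{d+1}$
\For{$i=1,\dots,n$}
\State $x=B(\cQ_{i-1})(r_{i-1};0)$ \Comment{empty for $i=1$}\label{lx}
\State $z=\Lambda_{i-1}\big[\Gamma_{i-1}(0;x;0_d)+(h_i;Yc_i;0_{i-1})\big]$ \Comment{$z\in\R^{i+d}$}\label{lz}
\For{$k=d,\dots,1$}
\State Annihilate $z_{i+k}$ by $J_{i+k-1,i+k}(\varphi_k)$, with $\varphi_k=0$ if $z_{i+k}=0$\label{lphi}
\State $(w^{k-1},w^k)\gets\textsc{Backward}(w^{k-1},w^k,\varphi_k)$
\EndFor
\State $r_i=z(1:i)$, \ $q^i=w^0$, \ $\sigma=Zq^i$\label{lq}
\For{$k=1,\dots,d$}
\State $(g^k,\sigma,\psi_k)\gets\textsc{Forward}(\sigma,g^k)$
\EndFor
\State $s^i=\sigma$, \ $(w^0,\dots,w^d)\gets(w^1,\dots,w^d,s^i)$
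\State $\Lambda_i=(L_i\Lambda_{i-1})\oplus1$, \ $\Gamma_i=(\Gamma_{i-1}\oplus1)T_i$ \Comment{see \eqref{LT}}
\EndFor
\Ensure The upper triangular $R\in\R^{n\times n}$ and the sweeps $\cQ_n$
\end{algorithmic}
\end{algorithm}

Step $i$ consists of $2d$ chases and $\cO(id)$ further operations, so the total cost is $\cO(dmn)$. A Toeplitz matrix needs at most $2mn$ turnovers.

The process is best understood through three lists of length $i+d+1$, formed with the values of $w^k$ and $g^k$ at the end of step $i$:
\begin{equation}\label{lists}
\cW_i=(\cQ_i,w^0,\dots,w^d),\qquad
\cS_i=(\omega,\cF,s^1,\dots,s^i),\qquad
\cG_i=(\omega,Z\cQ_i,g^1,\dots,g^d).
\end{equation}
They coincide for $i=0$. In exact arithmetic and for generic data, they describe three orthonormal bases of the space spanned by $e_1$, the columns of $F$ and $Za_1,\dots,Za_i$. This space contains $a_{i+1}$. The coordinates of $Za_i$ are known for $\cG_i$, those of the generator are known for $\cS_i$, and the next column of $R$ is read off from $\cW_i$. Line~\ref{lz} performs the two changes of basis.

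\section{Error analysis of the JSQR process}\label{sec4}
From now on, all sweeps, angles and vectors $r_i$ are the computed ones. The main result bounds the backward error in terms of the accuracy $\eta$ of the inner iterations.

\begin{theorem}\label{thmmain}
Suppose that every chase in Algorithm~\ref{alg} satisfies \eqref{chase}, where $\eta\ge m\bu$ and $dn^2\eta\le\gamma$. Then
\begin{equation}\label{aug}
P(\cQ_n)\begin{pmatrix}0_{n\times n}\\A\end{pmatrix}=\begin{pmatrix}R\\0_{m\times n}\end{pmatrix}+\Delta,\qquad \|\Delta e_j\|=\cO(dj^2\eta\mu),\quad j=1,\dots,n.
\end{equation}
Moreover, there is a matrix $\bar Q\in\R^{m\times n}$ with orthonormal columns such that
\begin{equation}\label{back}
A+E=\bar QR,\qquad \|E\|_F=\cO(dn^{5/2}\eta\mu).
\end{equation}
\end{theorem}

Some comments come before the proof. By Theorem~\ref{thmchase} we may take $\eta=\cO(m\bu)$. For a Toeplitz matrix, \eqref{back} then reads $\|E\|_F=\cO(mn^{5/2}\bu)\|A\|$. The hypothesis involves only the dimensions and the precision, so $A$ may be singular. In particular, each singular value of $R$ lies within $\|E\|$ of the corresponding singular value of $A$, which does not follow from \eqref{weak}.

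The proof rests on two lemmas. The first shows that the three lists remain consistent as operators, and the second follows one column of $A$.

\subsection{Relations between the three lists}
Let $\cW'_i$ be the list $(\cQ_{i-1},w^0,\dots,w^d)$ as it stands at line~\ref{lq} of step $i$. It begins with $\cQ_i$, and $\cW_i=(\cW'_i,s^i)$.

\begin{lemma}\label{lemlists}
For $1\le i\le n$ we have
\begin{equation}\label{Wprime}
\|V(\cW'_i)-(L_i\oplus I_m)V(\cW_{i-1})\|\le d\eta,
\end{equation}
and for $0\le i\le n$ we have
\begin{align}
\|V(\cW_i)-(\Lambda_i\oplus I_m)V(\cS_i)\|&\le id\eta,\label{WS}\\
\|V(\cS_i)-(\Gamma_i\oplus I_m)V(\cG_i)\|&\le id\eta.\label{SG}
\end{align}
\end{lemma}
\begin{proof}
The $k$-th backward chase of step $i$ replaces the sweeps in positions $i+k-1$ and $i+k$ of the list. By \eqref{chase} and Lemma~\ref{lemV}(a), it multiplies $V$ by $J_{i+k-1,i+k}(\varphi_k)$, up to an error of norm at most $\eta$. The $d$ chases together give \eqref{Wprime}.

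We prove the other two bounds by induction. They are trivial for $i=0$. By \eqref{Wprime} and by \eqref{WS} for $i-1$,
\[
\|V(\cW'_i)-(L_i\Lambda_{i-1}\oplus I_m)V(\cS_{i-1})\|\le id\eta .
\]
Appending $s^i$ to both lists gives \eqref{WS}, by Lemma~\ref{lemV}(a).

For \eqref{SG}, denote by $g^k$ and $\tilde g^k$ the sweeps before and after step $i$. Let $\sigma^k$ be the value of $\sigma$ after the $k$-th forward chase, so that $\sigma^0=Zq^i$ and $\sigma^d=s^i$. Put
\[
\cM_k=(\omega,Z\cQ_{i-1},g^1,\dots,g^k,\sigma^k,\tilde g^{k+1},\dots,\tilde g^d),\qquad 0\le k\le d .
\]
Then $\cM_0=\cG_i$ and $\cM_d=(\cG_{i-1},s^i)$. The lists $\cM_{k-1}$ and $\cM_k$ differ only in positions $i+k$ and $i+k+1$. There they contain $(\sigma^{k-1},\tilde g^k)$ and $(g^k,\sigma^k)$, respectively, which are the pairs $(\alpha,\beta)$ and $(\alpha',\beta')$ of the $k$-th forward chase. Hence
\[
\|V(\cM_k)-J_{i+k,i+k+1}(\psi_k)V(\cM_{k-1})\|\le\eta,
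\]
and therefore
\[
\|V(\cG_{i-1},s^i)-(T_i\oplus I_m)V(\cG_i)\|\le d\eta .
\]
Appending $s^i$ in \eqref{SG} for $i-1$ gives
\[
\|V(\cS_i)-(\Gamma_{i-1}\oplus1\oplus I_m)V(\cG_{i-1},s^i)\|\le(i-1)d\eta .
\]
The last two bounds imply \eqref{SG}.
\end{proof}

\subsection{Generation of the columns of $R$}
Define $\varepsilon_0=0$ and $\varepsilon_i=\|V(\cQ_i)a_i-(r_i;0_m)\|$.

\begin{lemma}\label{lemcol}
Under the assumptions of Theorem~\ref{thmmain},
\[
\varepsilon_i\le\big(1+\cO(id\bu)\big)\varepsilon_{i-1}+\cO(id\eta\mu),\qquad i=1,\dots,n.
\]
\end{lemma}
\begin{proof}
Define the exact counterparts of the vectors in lines~\ref{lx}--\ref{lphi}:
\[
x^*=B(\cQ_{i-1})(r_{i-1};0),\qquad v^*=\Gamma_{i-1}(0;x^*;0_d)+(h_i;Yc_i;0_{i-1}),\qquad z^*=L_i\Lambda_{i-1}v^* .
\]
Write $V(\cQ_{i-1})a_{i-1}=(r_{i-1}+\delta;\,y')$, so that $\|\delta\|^2+\|y'\|^2=\varepsilon_{i-1}^2$. Lemma~\ref{lemV}(b) gives
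\[
V(Z\cQ_{i-1})Za_{i-1}-(x^*;0_m)=\big(B(\cQ_{i-1})(\delta;y'_m);\ Zy'\big).
\]
Since $\|B(\cQ_{i-1})\|\le1$ and $(y'_m)^2+\|Zy'\|^2=\|y'\|^2$, this vector has norm at most $\varepsilon_{i-1}$. The first entry of $Za_{i-1}$ is zero, and the sweeps $g^1,\dots,g^d$ act isometrically on the residual. Thus \eqref{omega} and \eqref{concat} give
\begin{equation}\label{col1}
\|V(\cG_{i-1})Za_{i-1}-(0;x^*;0_d;0_m)\|\le\varepsilon_{i-1}.
\end{equation}
The first row of $F$ is zero, so \eqref{omega}, \eqref{gen} and \eqref{mu} give
\begin{equation}\label{col2}
\|V(\cS_{i-1})(h_ie_1+Fc_i)-(h_i;Yc_i;0_{i-1};0_m)\|=\cO(dm\bu\mu).
\end{equation}
We transfer \eqref{col1} to $\cS_{i-1}$ by \eqref{SG} and add \eqref{col2}. In view of \eqref{disp}, the result is
\[
\|V(\cS_{i-1})a_i-(v^*;0_m)\|\le\varepsilon_{i-1}+(i-1)d\eta\mu+\cO(dm\bu\mu).
\]
By \eqref{WS}, \eqref{Wprime} and $\eta\ge m\bu$, it follows that
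\begin{equation}\label{col3}
\|V(\cW'_i)a_i-(z^*;0_m)\|\le\varepsilon_{i-1}+\cO(id\eta\mu).
\end{equation}

The computed version of $z^*$ is $(r_i;0_d)$. It is obtained by $\cO(id)$ rotations, the product $Yc_i$ and one vector addition. We have $\|r_{i-1}\|\le\mu+\varepsilon_{i-1}$ and $|h_i|\le\mu$, while $\sum_k|c_{ki}|\|Ye_k\|\le2\mu$ by \eqref{gen}. Therefore
\begin{equation}\label{col4}
\|(r_i;0_d)-z^*\|=\cO(id\bu)(\mu+\varepsilon_{i-1}).
\end{equation}
Finally, write $\cW'_i=(\cQ_i,\cB)$. By \eqref{concat},
\[
V(\cW'_i)a_i-(r_i;0_d;0_m)=\big(I_i\oplus V(\cB)\big)\big(V(\cQ_i)a_i-(r_i;0_m)\big),
\]
and the right-hand side has norm exactly $\varepsilon_i$. The lemma now follows from \eqref{col3} and \eqref{col4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Since $dn^2\bu\le\gamma$, the product of the factors $1+\cO(id\bu)$ over $i\le n$ is at most $2$. Lemma~\ref{lemcol} thus gives $\varepsilon_j=\cO(dj^2\eta\mu)$. By \eqref{concat},
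\[
\Delta e_j=\big(I_j\oplus V(q^{j+1},\dots,q^n)\big)\big(V(\cQ_j)a_j-(r_j;0_m)\big).
\]
Hence $\|\Delta e_j\|=\varepsilon_j$, which proves \eqref{aug}.

Partition the first $n$ columns of $P(\cQ_n)^T$ into an upper block $S\in\R^{n\times n}$ and a lower block $Q\in\R^{m\times n}$. Partition $-P(\cQ_n)^T\Delta$ into $E_1$ and $E_2$ in the same way. Multiplying \eqref{aug} by $P(\cQ_n)^T$ gives $E_1=SR$ and $A+E_2=QR$. Lemma~\ref{lemBP} yields \eqref{back} with $\|E\|_F\le\sqrt2\,\|\Delta\|_F=\cO(dn^{5/2}\eta\mu)$.
\end{proof}

\section{The orthonormal factor and least squares problems}\label{sec5}
Theorem~\ref{thmmain} holds however the equations \eqref{local} are solved, but it only asserts that $\bar Q$ exists. The matrix represented by the computed rotations is
\begin{equation}\label{defQ}
Q=V(\cQ_n)^T(e_1,\dots,e_n)\in\R^{m\times n},
\end{equation}
the lower block in the preceding proof. We now solve \eqref{local} in such a way that $Q$ itself has orthonormal columns.

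Say that a sweep $\alpha$ has \emph{pivot} $p\le m$ if $\alpha_t=0$ for $t<p$ and $\alpha_p=\pi/2$. For $p>m$, having pivot $p$ means $\alpha=0$. If $\alpha$ has pivot $p$ and the first $p-1$ entries of $y$ vanish, then the first $\min\{p,m\}$ entries of the residual vanish. So the Givens factorization \eqref{gen} can be started in such a way that the $k$-th sweep of $\cF$ has pivot $k+1$, because the first row of $F$ is zero.

Equation \eqref{local} has the two particular solutions
\begin{align}
&\phi_t=\phi_{t-1}=0,\qquad \alpha'_t=\alpha_t,\qquad \beta'_t=\beta_t,\label{copy}\\
&\beta_t=\beta'_t=\pi/2,\qquad \phi_{t-1}=0,\qquad \alpha'_t=\alpha_t+\phi_t.\label{fuse}
\end{align}
The second comes from the identity $J_{12}(\phi)J_{23}(\pi/2)=J_{23}(\pi/2)J_{13}(\phi)$. A sum or difference of angles is computed to $\cO(\bu)$ by multiplying two rotations and normalizing. We use these solutions according to the following \emph{pivot rule}.
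\begin{itemize}
\item In a backward chase where $\alpha$ and $\beta$ have pivots $p$ and $p+1$, use turnovers for $t>p+1$, use \eqref{fuse} for $t=p+1$, and use \eqref{copy} for $t\le p$. If $p\ge m$, this requires $\phi_m=0$. The results $\alpha'$ and $\beta'$ have pivots $p$ and $p+1$.
\item In a forward chase where $\alpha$ and $\alpha'$ both have pivot $p$, use \eqref{copy} with $\beta_t=\beta'_t=0$ for $t\le p$, use \eqref{fuse} for $t=p+1$, and use turnovers for $t>p+1$. The results $\beta$ and $\beta'$ have pivot $p+1$. If $p\ge m$, then $\phi_m=0$.
\end{itemize}
Theorem~\ref{thmchase} covers these chases, so Section~\ref{sec4} applies with $\eta=\cO(m\bu)$.

\begin{theorem}\label{thmQ}
Suppose that $dmn^2\bu\le\gamma$. Then the pivot rule can be followed throughout Algorithm~\ref{alg}, and the matrix $Q$ in \eqref{defQ} satisfies
\[
Q^TQ=I_n,\qquad A+E=QR,\qquad \|E\|_F=\cO(dmn^{5/2}\bu\mu).
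\]
\end{theorem}
\begin{proof}
We show by induction on the steps that two properties hold.
\begin{enumerate}
\item[(i)] In each list of \eqref{lists}, the sweep in position $p$ has pivot $p$.
\item[(ii)] Every rotation in $\Lambda_i$ or $\Gamma_i$ that involves an index larger than $m$ has angle zero.
\end{enumerate}
Both are true for $i=0$. Consider step $i$. The vector $(0;x;0_d)$ vanishes beyond position $i\le m$. The vector $(h_i;Yc_i;0_{i-1})$ vanishes beyond position $m$ as well. This is clear if $d<m$. If $d=m$, then the last sweep of $\cF$ is zero, and so is the last row of $Y$. By (ii), the computed $z$ vanishes beyond position $m$, and hence $\varphi_k=0$ whenever $i+k>m$.

The $k$-th backward chase acts on sweeps with pivots $i+k-1$ and $i+k$. It can therefore follow the rule, and it preserves these pivots. So $q^i$ has pivot $i$, and $Zq^i$ has pivot $i+1$. The $k$-th forward chase then receives two sweeps with pivot $i+k$ and returns two with pivot $i+k+1$. It gives $\psi_k=0$ if $i+k\ge m$. In particular, $s^i$ has pivot $i+d+1$. This proves (i) and (ii) for step $i$.

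Since $q^1,\dots,q^n$ have pivots $1,\dots,n$, the residual of any $y$ under $\cQ_n$ vanishes in its first $n$ entries. Deleting the corresponding $n$ zero rows from the isometry $V(\cQ_n)$ leaves a square isometry, that is, an orthogonal matrix of order $m$. Its first $n$ rows form $Q^T$, so $Q^TQ=I_n$. The proof of Theorem~\ref{thmmain} gives $A+E_2=QR$ with $\|E_2\|_F\le\|\Delta\|_F$.
\end{proof}

Thus $Q$ is available as a product of rotations, as in the classical Givens method. Either $Q$ or $Q^T$ can be applied to a vector in $\cO(mn)$ operations. Forming all columns of $Q$ in this way would cost $\cO(mn^2)$, but Lemma~\ref{lemlists} provides a stable recurrence for its rows. Let $\Psi=(I_n,\ 0)\Lambda_n\Gamma_n$, and put
\[
\nu=V(\cQ_n)^Te_{n+m}\in\R^m,\qquad N=V(\cG_n)^T(e_{n+2},\dots,e_{n+d+1})\in\R^{m\times d}.
\]
We compute $\nu$ and $N$ by applying the stored rotations. We then compute the rows $\hat\xi_t^T$ of a matrix $\widehat Q$ from
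\begin{equation}\label{rowrec}
\hat\xi_1=\Psi e_1,\qquad
\hat\xi_{t+1}=\Psi\big(0;\ B(\cQ_n)(\hat\xi_t;\nu_t);\ N^Te_{t+1}\big),\qquad t=1,\dots,m-1,
\end{equation}
with $\Psi$ and $B(\cQ_n)$ applied in factored form.

\begin{theorem}\label{thmexplicit}
Suppose that the pivot rule is used and that $dm^{5/2}n\bu\le\gamma$. Then $\widehat Q$ is computed in $\cO(dmn)$ operations, and with $\tau=dm^{5/2}n\bu$ we have
\[
\|\widehat Q-Q\|_F=\cO(\tau),\qquad \|\widehat Q^T\widehat Q-I_n\|_F=\cO(\tau),\qquad \|A-\widehat QR\|_F=\cO(\tau\mu).
\]
\end{theorem}
\begin{proof}
The vector $\nu$ and each column of $N$ need $\cO(mn)$ rotations, and are computed with an error $\cO(mn\bu)$. Each step of \eqref{rowrec} needs $\cO(dn)$ rotations. This gives the operation count.

Let $\xi_t=Q^Te_t$. Under $\cQ_n$, the vector $e_t$ has coordinates $\xi_t$, and the last entry of its residual is $\nu_t$. By \eqref{omega}, Lemma~\ref{lemV}(b) and the definition of $N$, the coordinates of $e_{t+1}=Ze_t$ under $\cG_n$ are
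\[
\big(0;\ B(\cQ_n)(\xi_t;\nu_t);\ N^Te_{t+1}\big).
\]
The coordinates of $e_1$ under $\cG_n$ are $(1;0;\dots;0)$. On the other hand, the first $n$ coordinates of $e_t$ under $\cW_n$ are $\xi_t$. By \eqref{WS} and \eqref{SG}, the exact rows $\xi_t$ therefore satisfy each equation in \eqref{rowrec} up to a defect of norm at most $2nd\eta=\cO(dmn\bu)$.

Put $\delta_t=\|\hat\xi_t-\xi_t\|$. The matrices $\Psi$ and $B(\cQ_n)$ have norm at most one, and so do $\xi_t$, $\nu_t$ and $N^Te_{t+1}$. Adding the defect, the errors in $\nu$ and $N$, and the rounding errors of one step, we obtain
\[
\delta_1=\cO(dmn\bu),\qquad \delta_{t+1}\le\big(1+\cO(dn\bu)\big)\delta_t+\cO(dmn\bu).
\]
Since $dmn\bu\le\gamma$, it follows that $\delta_t=\cO(dmnt\bu)$. Summing the squares over $t\le m$ gives the first bound. The second follows from $Q^TQ=I_n$. The third follows from $A-\widehat QR=(Q-\widehat Q)R-E$, together with $\|R\|\le2\mu$ and $mn^{5/2}\le m^{5/2}n$.
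\end{proof}

Theorems~\ref{thmQ} and \ref{thmexplicit} with $d=1$ and $\mu=\|A\|$ establish \eqref{goal} for all Toeplitz matrices. The usual consequence for least squares problems, and for square systems, follows at once.

\begin{corollary}
Under the assumptions of Theorem~\ref{thmQ}, suppose that $R$ has no zero on its diagonal. Compute $Q^Tb$ from the rotations and solve $R\hat x=Q^Tb$ by back substitution. The whole computation takes $\cO(dmn)$ operations, and $\hat x$ exactly minimizes $\|(A+\delta A)x-(b+\delta b)\|$ for some perturbations with
\[
\|\delta A\|_F=\cO(dmn^{5/2}\bu\mu),\qquad \|\delta b\|=\cO(mn\bu)\|b\| .
\]
\end{corollary}
\begin{proof}
The computed right-hand side is $Q^Tb+\delta$ with $\|\delta\|=\cO(mn\bu)\|b\|$. Back substitution gives $(R+\delta R)\hat x=Q^Tb+\delta$ with $\|\delta R\|_F=\cO(n\bu)\|R\|_F$ \cite[Theorem 8.5]{Higham}. Take $\delta A=E+Q\,\delta R$ and $\delta b=Q\delta$.
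\end{proof}

\section{An illustrative example}\label{sec6}
We report no machine experiments. The following example in exact arithmetic can be checked by hand, and it fixes the sign and ordering conventions. Let
\[
A=\begin{pmatrix}12&9\\3&12\\4&3\end{pmatrix},\qquad f_1=(0;3;4),\qquad (h_1,h_2)=(12,9).
\]
The list $\cF$ consists of the sweep $(0,\pi/2,\theta)$ with $(\cos\theta,\sin\theta)=(3/5,4/5)$, and $Y=5$.

In the first step $z=(12;5)$. Hence $r_1=13$, and $L_1$ is the rotation with cosine $12/13$ and sine $5/13$. The backward chase gives $q^1=(\pi/2,\theta_2,\theta_3)$, where $\theta_2$ and $\theta_3$ are the acute angles with $\tan\theta_2=1/4$ and $\sin\theta_3=4/13$. The forward chase on $Zq^1=(0,\pi/2,\theta_2)$ and $g^1=(0,\pi/2,\theta)$ reduces to \eqref{fuse}. It gives $\psi_1=\theta-\theta_2$, so that $(\cos\psi_1,\sin\psi_1)=(9.6,\,7.8)/\sqrt{153}$.

In the second step $x=13\cos\theta_3=\sqrt{153}$ and $\Gamma_1(0;x;0)=(0;\,9.6;\,-7.8)$. Adding $h_2e_1$ and applying $\Lambda_1$ gives $z=(12;\,5.4;\,-7.8)$. Therefore
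\[
R=\begin{pmatrix}13&12\\0&\sqrt{90}\end{pmatrix},\qquad R^TR=\begin{pmatrix}169&156\\156&234\end{pmatrix}=A^TA .
\]
The second column of $R$ was found without applying any sweep to $a_2$.

\section{Conclusion and outlook}\label{sec7}
We have shown that an $m\times n$ Toeplitz matrix has a QR factorization algorithm that takes $\cO(mn)$ operations and is backward stable with no condition on the matrix. The algorithm stores the orthogonal factors of the zero-augmented problem as sweeps, and it updates two factorizations jointly through a common sweep. The errors of the inner iterations are then only ever multiplied by contractions, which is why no condition number enters the bounds. Both the product form and the explicit form of $Q$ are obtained at this cost, and the results carry over to displacement rank $d$.

Several questions remain. The powers of $m$ and $n$ come from worst-case triangle inequalities, and we do not claim that they are sharp. The perturbation $E$ is not required to be Toeplitz, so we have not proved strong stability. A turnover costs more than applying a rotation, and the size at which the process overtakes Householder QR has to be determined by experiment. It would also be useful to treat Toeplitz-plus-Hankel matrices, whose displacement operator is not a one-sided shift.

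\end{document}
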